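\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The lattice effect on Galton--Watson trees with leaves]{The lattice effect for a biased random walk on a Galton--Watson tree with leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\beta$-biased random walk on a supercritical Galton--Watson tree with leaves in the zero speed regime $\beta>\beta_c$. Ben Arous, Fribergh, Gantert and Hammond proved that for large $\beta$ the rescaled hitting times have no limit law, and conjectured that this holds for all $\beta>\beta_c$. We disprove the conjecture: for an explicit offspring law with exponential moments and $\beta=2$, the hitting times converge to a stable law of index $1/2$. We also show that for every offspring law the conjecture can fail for at most finitely many biases.
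\end{abstract}

\maketitle

\section{Introduction}

A constant drift makes a random walk on a homogeneous graph move at linear speed. On a disordered graph the same drift also pushes the walker into dead ends, which it can leave only by moving against the drift. If the drift is strong, the time needed to cover a large distance is spent mostly in a few deep traps, and one expects it to obey a stable limit law. The classical result of this kind is the theorem of Kesten, Kozlov and Spitzer \cite{KKS} on one-dimensional random walk in random environment. It requires a non-arithmetic assumption. Without it the strengths of the traps tend to cluster along a geometric progression, and logarithmically periodic oscillations may prevent convergence. This is known as the \emph{lattice effect}.

The biased random walk on a Galton--Watson tree with leaves is the standard example in which such a progression is built into the model. The lattice effect was conjectured to occur there throughout the zero speed regime. We show that this is false, and that for each offspring law it is true apart from finitely many values of the bias.

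\subsection{General setting}

Let $f(s)=\sum_{k\ge0}p_ks^k$ be the generating function of an offspring law such that
\begin{equation}\label{eq:ass}
 p_0>0,\qquad 1<f'(1)<\infty .
\end{equation}
The extinction probability $q$ lies in $(0,1)$, and so does $\varrho=f'(q)$. The \emph{environment} $\omega$ is a Galton--Watson tree with this offspring law, conditioned to be infinite. Its root is denoted by $o$, and $|x|$ is the level of a vertex $x$.

Fix $\beta>1$. Given $\omega$, the \emph{$\beta$-biased random walk} $X=(X_n)_{n\ge0}$ is the Markov chain started at $o$ which moves as follows. From a vertex $x\ne o$ with $k$ children it jumps to the parent with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. From $o$ it jumps to a uniformly chosen child. We write $\PP$ for the annealed law, that is, the joint law of $\omega$ and $X$, and $\Rightarrow$ for convergence in distribution under $\PP$. Our main objects are the hitting times
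\[
 T_n=\inf\{k\ge 0:\ |X_k|=n\}.
\]
Lyons, Pemantle and Peres \cite{LPP} proved that the speed of $X$ vanishes if and only if $\beta\ge\beta_c$, where $\beta_c=1/\varrho$. We assume $\beta>\beta_c$ and put
\[
 \gamma=\frac{\log\beta_c}{\log\beta}\in(0,1),\qquad \lambda=\frac1\beta,\qquad \kappa=1-\lambda .
\]
Thus $\varrho=\beta^{-\gamma}$.

\subsection{Constant and random biases}

Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} studied this regime for offspring laws with finite variance. They proved that $T_n/n^{1/\gamma}$ is tight, that it converges along geometric subsequences to infinitely divisible laws, and that it does not converge in distribution if $\beta$ is large enough. In the remark following their Theorem 1.4 they conjectured that it fails to converge for \emph{every} $\beta>\beta_c$. We know of no progress on this conjecture since then. The survey \cite{BF} discusses the lattice effect and related models.

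Stable limits have been obtained by changing the model. Hammond \cite{H}, building on work with Ben Arous \cite{BH}, proved a stable limit law when the edges carry independent random biases whose logarithm is non-lattice. For a constant bias in the ballistic regime, A\"{\i}d\'ekon \cite{A} found the invariant law of the tree seen from the walker.

The heuristic behind the conjecture is that a trap of height $H$ retains the walker for a time of order $\beta^H$. Since $H$ has a geometric tail, $\beta^H$ is not in the domain of attraction of a stable law. However, $\beta^H$ is multiplied by random factors of order one. These factors smooth the oscillations, and the question is whether they can remove them completely. For perpetuities with an arithmetic multiplier, the periodic factor in the tail is likewise sensitive to the other ingredients of the model, see Kevei \cite{K}.

\subsection{Weights and waiting times}

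Our approach has a parallel in the work of Buraczewski, Dyszewski and Ko{\l}odziejska \cite{BDK} on random walks in a sparse random environment. They freeze the environment and split the hitting time into conditionally independent pieces. Each long piece is then replaced by the product of a weight, determined by the environment, and a random variable with a universal law. Both the existence and the absence of limits become questions about the weights. For i.i.d.\ environments on $\ZZ$, representations of this type go back to \cite{DG,ESTZ,PS}.

We carry out this separation on the tree. The universal variable is exponential, as in \cite{BFGH,H}, and the weight is a constant multiple of a product $\xi\Theta$ of independent variables. Here $\xi$ is the total conductance of a trap, and $\Theta$ is an explicit function of the escape probabilities near its entrance. This description is precise enough for two purposes. We can follow the oscillations as $\beta$ varies, and we can construct an offspring law for which $\xi$ has an exactly regularly varying tail. Our proofs do not use the limit theorems of \cite{BFGH}.

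\medskip

Section~\ref{sec:main} contains the main results. In Section~\ref{sec:aux} we analyse the traps and the motion between them, and in Section~\ref{sec:sep} we combine the two. The absence of a limit is proved in Section~\ref{sec:absence} and the stable limit law in Section~\ref{sec:stable}.

\section{Limit laws for the hitting times}\label{sec:main}

Denote by $\mathcal E(f)$ the set of those $\beta>\beta_c$ for which there are constants $a_n>0$ and $b_n\in\RR$ such that $(T_n-b_n)/a_n$ converges in distribution to a non-degenerate random variable. By Theorem~\ref{thm:crit} below, the conjecture of \cite{BFGH} says exactly that $\mathcal E(f)$ is empty. Our first result shows that this is nearly true.

\begin{thm}\label{thm:absence}
Assume \eqref{eq:ass}. Then $\mathcal E(f)$ is finite. In particular, $T_n/n^{1/\gamma}$ fails to converge in distribution for all but finitely many $\beta>\beta_c$.
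\end{thm}

The exceptional set cannot be removed from this statement. Put
\begin{equation}\label{eq:hstar}
 h_*(z)=\frac2\pi\,\frac{\arcsin\sqrt{\sin(\pi z/2)}}{\sqrt{\sin(\pi z/2)}}
 =\frac2\pi+\frac z6+\frac{3\pi}{80}z^2+\cdots,\qquad 0<z\le1 .
\end{equation}

\begin{thm}\label{thm:stable}
The series in \eqref{eq:hstar} has non-negative coefficients and converges for $|z|<2$. Its sum has a unique fixed point $z_*$ in $(1,2)$. The function
\[
 f_*(s)=h_*(z_*s)/z_*
\]
is the generating function of an offspring law which satisfies \eqref{eq:ass}, has a finite exponential moment, and has $\beta_c=\sqrt2$. For this law and $\beta=2$ there is $\sigma\in(0,\infty)$ such that
\[
 \frac{T_n}{n^2}\Rightarrow\frac1{\sigma^2\mathcal N^2}
 \qquad\mbox{and}\qquad
 \frac{|X_n|}{\sqrt n}\Rightarrow\sigma|\mathcal N|,
\]
where $\mathcal N$ is a standard normal random variable.
\end{thm}

Here $\gamma=1/2$, and the limit of $T_n/n^{1/\gamma}$ is the positive stable law of index $1/2$. The offspring law satisfies all the hypotheses of \cite{BFGH}, so the conjecture is false. We do not know whether there is a counterexample with bounded offspring.

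Both theorems follow from a general description of $T_n$, for which we need more notation. The \emph{backbone} consists of the vertices with infinitely many descendants. A \emph{bud} is a child of a backbone vertex which is not itself in the backbone, and a \emph{trap} is the subtree rooted at a bud. The backbone together with the buds is called the \emph{skeleton}. Let $K_x$ and $N_x$ be the numbers of backbone children and of buds of a backbone vertex $x$. By the Harris decomposition \cite[Section 5.7]{LP}, the pairs $(K_x,N_x)$ are independent copies of a pair $(K,N)$ with
\begin{equation}\label{eq:harris}
 \PP[K=k,\,N=l]=p_{k+l}\binom{k+l}{k}(1-q)^{k-1}q^l,\qquad k\ge1,\ l\ge0 .
\end{equation}
Given the skeleton, the traps are independent Galton--Watson trees with generating function $h(z)=f(qz)/q$ and mean offspring $\varrho$.

Let $Z_0=1,Z_1,\ldots$ be the generation sizes of a trap. Its \emph{height} and its \emph{weight} are
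\[
 H=\max\{j:\ Z_j>0\},\qquad \xi=\sum_{j\ge0}\beta^jZ_j .
\]
We will see in Lemma~\ref{lem:reverse} that the law of $\beta^{-n}\xi$ given $H=n$ converges to the law of a random variable $S\ge1$. Up to a factor $2$, this is the variable $S_\infty$ of \cite{BFGH}.

For a backbone vertex $v\ne o$, let $\eta(v)$ be the probability, given $\omega$, that the walk started at $v$ never visits the parent of $v$. It depends only on the backbone below $v$. The series and parallel laws, and a comparison with a single ray, give
\begin{equation}\label{eq:eta}
 \eta(v)=\frac{\sum_u\eta(u)}{\lambda+\sum_u\eta(u)},\qquad \kappa\le\eta(v)\le1,
\end{equation}
where $u$ runs over the backbone children of $v$. Let $\eta_0,\eta_1,\ldots$ be independent random variables with the common law of the $\eta(v)$. Let $K'$ have the law of $K$ given $K\ge2$, and set
\[
 \Sigma=\eta_1+\cdots+\eta_{K'},\qquad \Theta=\frac{\Sigma}{\Sigma-\kappa}\in(1,2].
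\]
The variables $\xi$, $S$, $(K,N)$, $K'$ and $\eta_0,\eta_1,\ldots$ are taken to be independent. Finally, put
\[
 G(x)=\frac{x}{1+x},\qquad \Lambda(s)=\EE\,G(2s\xi\Theta/\kappa).
\]

\begin{thm}\label{thm:approx}
Assume \eqref{eq:ass} and $\beta>\beta_c$. There is $c_*\in(0,\infty)$ such that for every $t>0$,
\[
 \EE\exp\big(-tT_n/n^{1/\gamma}\big)-\exp\big(-c_*n\Lambda(tn^{-1/\gamma})\big)\to0,\qquad n\to\infty .
\]
\end{thm}

The function $\exp(-c_*n\Lambda(s))$ is the Laplace transform of $\sum_ix_i\vartheta_i$, where the weights $x_i$ form a Poisson point process with intensity $c_*n\,\PP[2\xi\Theta/\kappa\in\cdot\,]$ and the $\vartheta_i$ are independent standard exponential variables. This is the separation described in the introduction. It yields an exact criterion.

\begin{thm}\label{thm:crit}
Assume \eqref{eq:ass} and $\beta>\beta_c$, and put $z_k=\gamma+2\pi ik/\log\beta$. The following are equivalent:
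\begin{enumerate}
\item[(a)] $\beta\in\mathcal E(f)$;
\item[(b)] $T_n/n^{1/\gamma}$ converges in distribution;
\item[(c)] $\EE[S^{z_k}]\,\EE[\Theta^{z_k}]=0$ for all $k\in\ZZ\setminus\{0\}$.
\end{enumerate}
If they hold, the limit in {\rm(b)} is a positive stable law of index $\gamma$.
\end{thm}

\section{Auxiliary results}\label{sec:aux}

The letter $C$ stands for finite constants whose value may change from line to line. We use the electrical description of reversible chains, in particular the Thomson and Dirichlet principles \cite[Chapter 2]{LP}.

\subsection{The weight of a trap}

We first look at a deep trap from its bottom. The next lemma is a version of Yaglom's theorem, and we include its short proof. Let $L^{(n)}=(L^{(n)}_j)_{j\ge0}$ have the law of $(Z_n,Z_{n-1},\ldots,Z_0,0,0,\ldots)$ given $H=n$.

\begin{lem}\label{lem:reverse}
There is $c_H\in(0,\infty)$ such that $\PP[H=n]\sim c_H\varrho^n$. The finite-dimensional distributions of $L^{(n)}$ converge to those of a sequence $L=(L_j)_{j\ge0}$ with $L_0\ge1$, whose law does not depend on $\beta$. For every $\beta>1$, the variable
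\[
 S=\sum_{j\ge0}\beta^{-j}L_j
\]
has a finite exponential moment, and the variables $S_n=\sum_j\beta^{-j}L_j^{(n)}$ have bounded means and converge to $S$ in distribution.
\end{lem}

\begin{proof}
Fix $r\in(1,1/q)$. Since $f(s)<s$ on $(q,1)$, we have $h(r)<r$. Thus $h$ maps the disc $|z|\le r$ into itself, and $|h(z)-1|\le\theta|z-1|$ there, with $\theta=(h(r)-1)/(r-1)<1$. Let $h_n$ be the $n$th iterate of $h$. It follows that
\[
 \varrho^{-n}h_n'(z)=\prod_{j<n}\frac{h'(h_j(z))}{\varrho}
\]
converges uniformly on this disc, and the limit equals $1$ at $z=1$. Hence $\varrho^{-n}\PP[Z_n=l]$ has a limit for every $l\ge1$, not all these limits vanish, and
\[
 \sum_l l\,r^l\,\PP[Z_n=l]\le C\varrho^n .
\]
The first claim follows from $\PP[H=n]=\sum_{l\ge1}\PP[Z_n=l]h(0)^l$.

If $Z_{n-j}=l$ and $H=n$, then one of $l$ independent subtrees has height exactly $j$. Therefore
\[
 \EE\big[r^{Z_{n-j}};H=n\big]\le\sum_l l\,r^l\,\PP[Z_{n-j}=l]\,\PP[H=j]\le C\varrho^n,
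\]
so that $\sup_{n,j}\EE\,r^{L_j^{(n)}}<\infty$. By the Markov property, $\PP[Z_{n-j}=l_j,\ldots,Z_n=l_0,\,H=n]$ equals $\PP[Z_{n-j}=l_j]$ times a factor independent of $n$. So the point probabilities of $(L_0^{(n)},\ldots,L_j^{(n)})$ converge, and the moment bound gives tightness. The same bound gives the claims about $S_n$. Finally, Jensen's inequality yields $r^{\kappa S}\le\sum_j\kappa\beta^{-j}r^{L_j}$, which is integrable by Fatou's lemma.
\end{proof}

Define
\[
 \Psi_0(s)=c_H\sum_{j\in\ZZ}\varrho^j\,\EE\,G(s\beta^jS),\qquad s>0 .
\]
The series converges locally uniformly, because $G(x)\le\min\{1,x\}$ and $\varrho<1<\varrho\beta$. The function $s^{-\gamma}\Psi_0(s)$ is continuous, positive, and invariant under $s\mapsto\beta s$.

\begin{lem}\label{lem:weight}
As $s\downarrow0$, $\EE\,G(s\xi)=\Psi_0(s)+o(s^\gamma)$. Consequently, for all $s,x>0$,
\begin{equation}\label{eq:tail}
 \EE\min\{1,s\xi\}\le Cs^\gamma,\qquad \PP[\xi>x]\le Cx^{-\gamma}.
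\end{equation}
\end{lem}

\begin{proof}
For $u\in[1,\beta]$ and an integer $l\ge0$, conditioning on $H$ gives
\[
 \varrho^{-l}\,\EE\,G(u\beta^{-l}\xi)=\sum_{j\ge-l}\varrho^j\,\frac{\PP[H=l+j]}{\varrho^{l+j}}\,\EE\,G(u\beta^jS_{l+j}).
\]
The $j$th term is at most $C\varrho^j\min\{1,\beta^j\}$. By Lemma~\ref{lem:reverse} and dominated convergence, the sum tends to $\Psi_0(u)$ as $l\to\infty$. The convergence is uniform in $u$, since the functions are monotone and the limit is continuous. This proves the first claim. The bounds \eqref{eq:tail} follow from $\min\{1,x\}\le2G(x)$ and Markov's inequality.
\end{proof}

\subsection{One excursion into a trap}

Let $\tau$ be the time which the walk started at a bud needs to reach the parent of this bud. Let $\varphi(s)$ be the conditional expectation of $e^{-s\tau}$ given the trap, and put
\[
 \chi(x)=\frac{\kappa x}{\kappa+x},\qquad x\ge0 .
\]
Note that $1-\chi(2s\xi)$ is the Laplace transform of a variable which equals $0$ with probability $1-\kappa$ and is exponential with mean $2\xi/\kappa$ otherwise. Approximations of $\tau$ by such variables appear in \cite{BFGH,BH}. The version we need has a direct proof.

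\begin{lem}\label{lem:excursion}
As $s\downarrow0$, $\EE\,\big|1-\varphi(s)-\chi(2s\xi)\big|=o(s^\gamma)$.
\end{lem}

\begin{proof}
In this proof depths are measured from the bud, and $x$ denotes the parent of the bud. Give the edge joining a vertex of depth $j$ to its parent the conductance $\beta^j$. Let $c(v)$ be the sum of the conductances at a vertex $v$ of the trap, so that $\sum_vc(v)=2\xi-1$. Join each such $v$ to a ground vertex by an edge of conductance $(e^s-1)c(v)$. The new edges have total conductance
\[
 \ell=(e^s-1)(2\xi-1).
\]
The walk on this network avoids the ground with probability $e^{-s}$ at each step. Hence $1-\varphi(s)$ is the effective conductance between $x$ and the ground.

Consider the unit flow from $x$ which goes down the trap and leaves it at $v$ in the amount $c(v)/(2\xi-1)$. The flows through the edges of any given depth are non-negative and add up to at most one. The energy is therefore at most $\sum_{j\ge0}\beta^{-j}+1/\ell=1/\chi(\ell)$, and Thomson's principle gives
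\[
 1-\varphi(s)\ge\chi(\ell).
\]

For the upper bound fix an integer $d\ge1$. If $Z_d>0$, let $v$ be a vertex of depth $d$ whose subtree contributes most to $\xi$, and let $\xi'$ be the contribution of the vertices outside this subtree. Take the potential equal to $1$ at $x$, to $0$ at the ground, and to $y\in[0,1]$ on the subtree of $v$. Interpolate it harmonically along the path from $x$ to $v$, and keep it constant on the branches hanging from this path. The path has resistance $R=(1-\lambda^{d+1})/\kappa$, so the energy is at most
\[
 (1-y)^2/R+y^2\ell+(e^s-1)(2\xi'+\beta^d).
\]
The minimum of the first two terms over $y$ is $(R+1/\ell)^{-1}\le\chi(\ell)/(1-\lambda^{d+1})$. By Dirichlet's principle and $1-\varphi(s)\le 1$,
\begin{equation}\label{eq:twosided}
 0\le1-\varphi(s)-\chi(\ell)\le\frac{\lambda^{d+1}}{1-\lambda^{d+1}}\,\chi(\ell)+\min\big\{1,(e^s-1)(2\xi'+\beta^d)\big\}.
\end{equation}
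If $Z_d=0$ we put $\xi'=\xi$. Then \eqref{eq:twosided} still holds, because $1-\varphi(s)\le\ell$.

Let $M$ be the second largest weight among the $Z_d$ subtrees rooted at depth $d$, each weight being computed from its own root, with $M=0$ if $Z_d<2$. Then
\[
 \xi'\le\sum_{j<d}\beta^jZ_j+\beta^dZ_dM .
\]
The first sum is integrable. The variable $Z_d$ has all moments, so \eqref{eq:tail} gives
\[
 \PP[Z_dM>u]\le Cu^{-2\gamma}\,\EE Z_d^{2+2\gamma},\qquad u>0 .
\]
Since $\gamma<1$, the last term in \eqref{eq:twosided} has expectation $o(s^\gamma)$ for fixed $d$. Also $\EE\chi(\ell)\le Cs^\gamma$ for $s\le1$. Letting $s\downarrow0$ and then $d\to\infty$, we obtain $\EE|1-\varphi(s)-\chi(\ell)|=o(s^\gamma)$.

Finally, $\chi$ is $1$-Lipschitz and bounded by $1$, and $|\ell-2s\xi|\le Cs^2\xi+Cs$ for $s\le1$. By \eqref{eq:tail}, $\EE|\chi(\ell)-\chi(2s\xi)|=O(s^{2\gamma}+s)$.
\end{proof}

\subsection{The walk on the skeleton}

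Erasing the steps of $X$ along edges inside the traps, we obtain the $\beta$-biased walk on the skeleton. Erasing also the steps to and from the buds, we obtain the $\beta$-biased walk $Y$ on the backbone. Given the skeleton, both walks are independent of the traps.

An \emph{entry} is a step from a backbone vertex to a bud. Let $W_b$ be the total number of entries into the bud $b$. Let $T_n^*$ be the first time $X$ visits a backbone vertex of level $n$. We denote by $W_b(n)$ the number of entries into $b$ before $T_n^*$, and by $V_n$ the number of steps made from backbone vertices before $T_n^*$.

\begin{lem}\label{lem:lln}
There are constants $\rho_w\ge0$, $w\ge1$, with $\sum_ww\rho_w<\infty$ such that the following statements hold.
\begin{enumerate}
\item[(i)] Almost surely $V_n=O(n)$ and
\[
 \sum_{w\ge1}w\,\Big|\frac{\#\{b:\ W_b(n)=w\}}{n}-\rho_w\Big|\to0 .
\]
\item[(ii)] If $0\le F(w)\le w$ for all $w\ge0$, then the variables $n^{-1}\sum_{|b|\le n}F(W_b)$ are uniformly integrable and converge almost surely to $\sum_w\rho_wF(w)$.
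\end{enumerate}
\end{lem}

\begin{proof}
We use the coupling of \cite[Section 2]{BFGH}. Generate $Y$ from i.i.d.\ uniform variables $U_1,U_2,\ldots$, independent of $\omega$, in such a way that the $i$th step can go towards the root only if $U_i\le1/(1+\beta)$. Let $\widetilde Y$ be the walk on $\ZZ$ whose $i$th step is $-1$ in this case and $+1$ otherwise. Then
\begin{equation}\label{eq:dom}
 |Y_j|-|Y_i|\ge\widetilde Y_j-\widetilde Y_i,\qquad i\le j .
\end{equation}
Cut the time axis at the regeneration times of $\widetilde Y$, that is, at the times $k\ge1$ such that $\widetilde Y_i<\widetilde Y_k\le\widetilde Y_j$ whenever $i<k\le j$. It is classical that the resulting blocks of $(U_i)$ are independent, that they are identically distributed apart from the first one, and that their lengths have exponential moments.

By \eqref{eq:dom}, the walk $Y$ visits disjoint sets of levels during different blocks. Given $(U_i)$, the pairs $(K_x,N_x)$ at the successive newly visited vertices are i.i.d.\ with law \eqref{eq:harris}. Given these pairs and $Y$, the entries made during different visits of $Y$ are independent, and their mean number during a visit to $x$ is at most $N_x$. Hence the corresponding blocks of the skeleton walk are also independent, and identically distributed apart from the first one. All entries into a given bud take place within one block.

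A block of length $l$ advances by at least one and at most $l$ levels. Given $(U_i)$, it contains on average at most $l^2\,\EE N$ entries, and $\EE N<\infty$ by \eqref{eq:ass}. So the number of entries in a block is integrable. Let $\rho_w$ be the mean number of buds entered exactly $w$ times during the second block, divided by the mean number of levels by which this block advances. Then $\sum_ww\rho_w<\infty$.

The number of entries in the $i$th block is $o(i)$ almost surely, so the block during which level $n$ is reached is negligible. The strong law of large numbers now gives $V_n=O(n)$ and the convergence in (ii). It also gives this convergence with $\sum_bF(W_b(n))$ in place of $\sum_{|b|\le n}F(W_b)$. Applying the latter to $F(w)=w$ and to indicators of single points, and using Scheff\'e's lemma, we get (i). Finally, $\sum_{|b|\le n}F(W_b)$ is at most the number of entries in the first $n$ blocks. This number divided by $n$ converges in $L^1$, which proves uniform integrability.
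\end{proof}

We next identify the constants $\rho_w$. The expression \eqref{eq:level} below has the form of A\"{\i}d\'ekon's invariant density \cite[Theorem 4.1]{A}, and the exchange of variables in the proof is a one-step version of his reversal of the tree. His theorem concerns the ballistic regime, so we give an independent argument.

\begin{lem}\label{lem:rho}
There is $c_*\in(0,\infty)$ such that for all $u\ge0$,
\[
 \sum_{w\ge1}\rho_w\big(1-(1-\chi(u))^w\big)=c_*\,\EE\,G(u\Theta/\kappa).
\]
\end{lem}

\begin{proof}
Put $y=\chi(u)$ and $F(w)=1-(1-y)^w$. Give the edges between levels $j$ and $j+1$ of the skeleton the conductance $\beta^{j+1}$. Take $\eta_0$ independent of $\omega$ and $X$, and join the root to a cemetery $\dagger$ by an edge of conductance $\beta(\eta_0-\kappa)\ge0$. The walk on this network, killed at $\dagger$, can be coupled with the skeleton walk so that the two agree until the killing. Let $\widehat W_b\le W_b$ be its numbers of entries. Let $\mathcal A$ be the event that it is never killed, which has positive probability. On $\mathcal A$ we have $\widehat W_b=W_b$ for all $b$, and off $\mathcal A$ there are finitely many entries. By Lemma~\ref{lem:lln}(ii),
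\begin{equation}\label{eq:cesaro}
 \EE[\eta_0\ind_{\mathcal A}]\sum_w\rho_wF(w)=\lim_{n\to\infty}\frac1n\,\EE\Big[\eta_0\sum_{|b|\le n}F(\widehat W_b)\Big].
\end{equation}

For a backbone vertex $x$, let $\pi(x)$ be the probability, given $\omega$ and $\eta_0$, that the killed walk visits $x$. Define $\alpha(x)$ by requiring that $\beta^{|x|+1}(\alpha(x)-\kappa)$ be the effective conductance between $x$ and $\{\dagger,\infty\}$ in the network with the descendants of $x$ deleted. Thus $\pi(o)=1$ and $\alpha(o)=\eta_0$. The quantities $\pi(x)$ and $\alpha(x)$ do not depend on the part of the tree below $x$.

Let $v$ be a backbone child of $x$, and let $a$ be the sum of the values of $\eta$ at the other backbone children of $x$. The conductance from $x$ to $\{\dagger,\infty\}$ avoiding $v$ is $\beta^{|x|+1}(\alpha(x)-\kappa+a)$, and the edge from $x$ to $v$ has conductance $\beta^{|x|+1}$. Hence
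\[
 \pi(v)=\frac{\pi(x)}{\lambda+\alpha(x)+a},\qquad
 \alpha(v)=\kappa+\lambda\,\frac{\alpha(x)-\kappa+a}{\lambda+\alpha(x)+a}=\frac{\alpha(x)+a}{\lambda+\alpha(x)+a}.
\]

We claim that for every $n\ge0$ and every measurable $\Phi\ge0$,
\begin{equation}\label{eq:invariant}
 \EE\Big[\eta_0\sum_{|x|=n}\pi(x)\Phi(\alpha(x))\Big]=\EE[\eta_0\Phi(\eta_0)],
\end{equation}
where the sum runs over backbone vertices. This is clear for $n=0$. Suppose that it holds for $n$ and all $\Phi$. By the branching property, the left-hand side for $n+1$ equals
\[
 \EE\bigg[\sum_{j=1}^K\frac{\eta_0}{\lambda+\eta_0+a_j}\,\Phi\Big(\frac{\eta_0+a_j}{\lambda+\eta_0+a_j}\Big)\bigg],
 \qquad a_j=\sum_{1\le i\le K,\ i\ne j}\eta_i .
\]
Exchange $\eta_0$ and $\eta_j$ in the $j$th term. The expression becomes $\EE[\eta'\Phi(\eta')]$ with
\[
 \eta'=\frac{\eta_1+\cdots+\eta_K}{\lambda+\eta_1+\cdots+\eta_K}.
\]
By \eqref{eq:eta}, $\eta'$ has the law of $\eta_0$. This proves \eqref{eq:invariant}.

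Let $b$ be a bud with parent $x$, and mark each entry into $b$ independently with probability $y$. The conditional mean of $F(\widehat W_b)$, given $\omega$ and $\eta_0$, is the probability that some entry is marked. At $x$, a marked entry competes with leaving $x$ for ever. Comparing the two conductances, we find that this probability is
\[
 \pi(x)\,\frac{y}{y+\alpha(x)-\kappa+\sum_v\eta(v)},
\]
where $v$ runs over the backbone children of $x$. Summing over $b$ and using \eqref{eq:invariant}, we get for every $n\ge0$
\begin{equation}\label{eq:level}
 \EE\Big[\eta_0\sum_{|b|=n+1}F(\widehat W_b)\Big]=\EE\Big[\frac{N\eta_0\,y}{y-\kappa+\eta_0+\eta_1+\cdots+\eta_K}\Big].
\end{equation}

By symmetry, on the event $K=k$ the factor $\eta_0$ in the numerator may be replaced by $(\eta_0+\cdots+\eta_k)/(k+1)$. Formula \eqref{eq:harris} gives
\[
 \frac{\EE[N;K=k]}{k+1}=\frac q{1-q}\,\PP[K=k+1],\qquad \PP[K\ge2]=1-\varrho .
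\]
So the right-hand side of \eqref{eq:level} equals
\[
 \frac{q(1-\varrho)}{1-q}\,\EE\Big[\frac{\Sigma y}{\Sigma-\kappa+y}\Big].
\]
For $y=\chi(u)$ the last fraction is $\kappa G(u\Theta/\kappa)$. In view of \eqref{eq:cesaro}, the lemma holds with
\[
 c_*=\frac{\kappa q(1-\varrho)}{(1-q)\,\EE[\eta_0\ind_{\mathcal A}]}.\qedhere
\]
\end{proof}

\section{Separating the environment from the walker}\label{sec:sep}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $t>0$ and put $s=tn^{-1/\gamma}$, so that $ns^\gamma=t^\gamma$. Let $m=m_n$ be any sequence of integers with $m\sim n$. We first show that
\begin{equation}\label{eq:star}
 \EE e^{-sT_m^*}-e^{-c_*n\Lambda(s)}\to0 .
\end{equation}
We have
\[
 T_m^*=V_m+\sum_b\sum_{i=1}^{W_b(m)}\tau_{b,i},
\]
where $\tau_{b,i}$ is the time from the $i$th entry into $b$ until the return to the parent of $b$. By Lemma~\ref{lem:lln}(i), $sV_m\to0$ almost surely. Given $\omega$ and the skeleton walk, the variables $\tau_{b,i}$ are independent, and the law of $\tau_{b,i}$ depends only on the trap at $b$. Let $\mathcal F$ be the $\sigma$-field generated by the skeleton and the skeleton walk. Averaging over the independent traps, we obtain
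\begin{equation}\label{eq:product}
 \EE\big[e^{-s(T_m^*-V_m)}\,\big|\,\mathcal F\big]=\prod_b\big(1-D_{W_b(m)}(s)\big),
 \qquad D_w(s)=\EE\big[1-\varphi(s)^w\big].
\end{equation}

Put $\overline D_w(s)=\EE[1-(1-\chi(2s\xi))^w]$. The function $x\mapsto x^w$ is $w$-Lipschitz on $[0,1]$. Lemma~\ref{lem:excursion} and \eqref{eq:tail} therefore give, uniformly in $w\ge1$,
\[
 |D_w(s)-\overline D_w(s)|\le w\cdot o(1/n),\qquad D_w(s)+\overline D_w(s)\le Cw/n .
\]
By Lemma~\ref{lem:lln}(i), and by Lemma~\ref{lem:rho} applied conditionally on $\xi$ with $u=2s\xi$, almost surely
\[
 \sum_bD_{W_b(m)}(s)=m\sum_w\rho_w\overline D_w(s)+o(1)=c_*n\Lambda(s)+o(1).
\]
The right-hand side is bounded, by \eqref{eq:tail} and $\Theta\le2$. Lemma~\ref{lem:lln}(i) also implies $\max_bW_b(m)=o(n)$, so the largest term of the sum tends to zero. Hence the product in \eqref{eq:product} equals $e^{-c_*n\Lambda(s)}+o(1)$ almost surely, and \eqref{eq:star} follows by bounded convergence.

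It remains to compare $T_n$ with $T_n^*$. Let $l_n=\lceil\log^2n\rceil$. Only $O(n)$ traps are entered before $T_n^*$. Given $\mathcal F$, each of them has height at least $j$ with probability at most $\varrho^j$. So, with probability tending to one, all of them have height less than $l_n-1$. On this event
\[
 T^*_{n-l_n}\le T_n\le T_n^* .
\]
We conclude by applying \eqref{eq:star} with $m=n-l_n$ and with $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Put
\[
 \Psi(s)=c_*\,\EE\,\Psi_0(2s\Theta/\kappa),\qquad P(u)=e^{-\gamma u}\Psi(e^u).
\]
The function $P$ is continuous, positive and periodic with period $\log\beta$. Since $\Theta$ is bounded, Lemma~\ref{lem:weight} gives $c_*\Lambda(s)=\Psi(s)+o(s^\gamma)$. By Theorem~\ref{thm:approx},
\[
 \EE\exp\big(-tT_n/n^{1/\gamma}\big)=\exp\big(-t^\gamma P(\log t-\gamma^{-1}\log n)\big)+o(1).
\]
Every real $v$ is a limit point of $-\gamma^{-1}\log n$ modulo $\log\beta$. By the continuity theorem, the subsequential limits of $T_n/n^{1/\gamma}$ are exactly the probability laws $\mu_v$, $v\in\RR$, with Laplace transforms
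\[
 \exp\big(-t^\gamma P(\log t+v)\big).
\]
None of them is degenerate. If $P$ is constant, then $T_n/n^{1/\gamma}$ converges to a positive $\gamma$-stable law. Moreover, (b) implies (a).

Assume (a). By the convergence of types theorem, all the laws $\mu_v$ are of the same type. Thus for each $v$ there are $a>0$ and $b\in\RR$ such that
\[
 t^\gamma P(\log t+v)=(at)^\gamma P(\log t+\log a)+bt,\qquad t>0 .
\]
Letting $t\to\infty$ shows that $b=0$. Dividing by $t^\gamma$ and averaging over a period in $\log t$ then shows that $a=1$. Hence $P(\cdot+v)=P$ for every $v$. So (a) and (b) are both equivalent to $P$ being constant.

It remains to compute the Fourier coefficients of $P$. Let $Q=2S\Theta/\kappa$. We have $\varrho^j=\beta^{-jz_k}$, and $\int_0^\infty G(x)x^{-z-1}\,\ud x=\pi/\sin(\pi z)$ for $0<\Re z<1$. By Fubini's theorem,
\begin{align*}
 \int_0^{\log\beta}P(u)e^{-2\pi iku/\log\beta}\,\ud u
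 &=c_*c_H\sum_{j\in\ZZ}\int_1^\beta\varrho^j\,\EE\,G(s\beta^jQ)\,s^{-z_k-1}\,\ud s\\
 &=c_*c_H\,\EE\int_0^\infty G(sQ)\,s^{-z_k-1}\,\ud s\\
 &=c_*c_H\,\frac{\pi\,(2/\kappa)^{z_k}}{\sin(\pi z_k)}\,\EE[S^{z_k}]\,\EE[\Theta^{z_k}] .
\end{align*}
Thus $P$ is constant if and only if (c) holds.
\end{proof}

\section{Absence of a limit}\label{sec:absence}

We now fix the offspring law and let the bias vary. Write $\beta=e^u$, and denote by $S(u)$ and $\Theta(u)$ the corresponding variables. They are defined for all $u>0$ on one probability space, because the laws of $L$, of $K'$ and of the backbone do not involve $\beta$. Put
\[
 z(u)=\frac{\log\beta_c+2\pi i}{u},\qquad A(u)=\EE\big[S(u)^{z(u)}\big],\qquad B(u)=\EE\big[\Theta(u)^{z(u)}\big].
\]
For $u>\log\beta_c$ we have $z(u)=z_1$. It therefore suffices to show that $A$ and $B$ have finitely many zeros in $[\log\beta_c,\infty)$. We begin with $B$.

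\begin{lem}\label{lem:B}
The function $B$ extends holomorphically to the half-plane $\Re u>0$, and $B(u)\to1$ as $u\to+\infty$.
\end{lem}

\begin{proof}
Write $g(v)=\eta(v)/\kappa$. Then \eqref{eq:eta} becomes
\begin{equation}\label{eq:schur}
 1-\frac1{g(v)}=\lambda\Big(1-\frac1{\sum_{v'}g(v')}\Big),
\end{equation}
where $v'$ runs over the backbone children of $v$. Fix the backbone below $v$. Let $g_n(v)$ be the value obtained from \eqref{eq:schur} by putting $g=1$ at distance $n$ below $v$. For $\lambda\in(0,1)$ this corresponds to replacing the subtrees rooted there by single rays. In either tree, the walk returns from that distance to the parent of $v$ with probability at most $\lambda^{n+1}$, by \eqref{eq:dom}. Hence $g_n(v)\to g(v)$.

Now let $\lambda$ be complex with $|\lambda|\le r<1$. The condition $|1-1/g|\le r$ says that $g$ lies in the closed disc $\Delta_r$ with diameter $[1/(1+r),1/(1-r)]$. A non-empty sum $\Sigma'$ of points of $\Delta_r$ has real part greater than $1/2$, so that $|1-1/\Sigma'|<1$. By \eqref{eq:schur} and induction, $g_n(v)$ is holomorphic in the unit disc and takes values in $\Delta_r$ for $|\lambda|\le r$. By Vitali's theorem, $g(v)$ has a holomorphic extension with the same property.

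We have $\Theta=1+1/(g_1+\cdots+g_{K'}-1)$, where $g_i=\eta_i/\kappa$. Since $K'\ge2$, the denominator has real part at least $(1-r)/(1+r)$ for $|\lambda|\le r$. Thus $\Re\Theta>1$ and $|\Theta|\le2/(1-r)$. So $\log\Theta$ is holomorphic in the unit disc, with deterministic bounds on compact sets. Substituting $\lambda=e^{-u}$ proves the first claim. The second one follows from $1<\Theta(u)\le2$ and $z(u)\to0$.
\end{proof}

This argument does not work for $A$. The random power series $S(u)=\sum_jL_je^{-ju}$ may have complex zeros close to the real axis. Such zeros are, however, so unlikely that $A$ is quasi-analytic. We use the following case of the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}. \emph{Suppose that a smooth function $\phi$ on an interval satisfies
\begin{equation}\label{eq:DC}
 |\phi^{(m)}|\le C^{m+1}\big(m\log(m+2)\big)^m\qquad\mbox{for all } m\ge1 .
\end{equation}
If $\phi$ and all its derivatives vanish at one point, then $\phi$ vanishes identically.}

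\begin{lem}\label{lem:A}
For every $a>0$, the function $A$ is smooth on $(a,\infty)$ and satisfies \eqref{eq:DC} there. Moreover, $A(u)\to1$ as $u\to\infty$.
\end{lem}

\begin{proof}
Put
\[
 \overline S=S(a/4)\ge1,\qquad J=\frac4a\log(4\overline S),\qquad \delta=\min\{a/2,\,1/J\}.
\]
Let $u>a$, and let $w$ be a complex number with $|w-u|\le\delta$. Then $\Re w\ge a/2$, so $|S(w)|\le\overline S$ and
\[
 \Big|\sum_{j>J}L_je^{-jw}\Big|\le e^{-Ja/4}\,\overline S=\frac14 .
\]
For $j\le J$ we have $|j\Im w|\le1$, so the term $L_je^{-jw}$ has non-negative real part. Since $L_0\ge1$, it follows that $\Re S(w)\ge3/4$.

Hence $\log S(w)$ is holomorphic in this disc, and $|\log S(w)|\le2+\log\overline S$. Also $|z(w)|\le C$. Therefore $|S(w)^{z(w)}|\le C\overline S^{\,C}$, and Cauchy's estimate gives
\[
 \Big|\frac{\ud^m}{\ud u^m}S(u)^{z(u)}\Big|\le C\,m!\,\delta^{-m}\,\overline S^{\,C},\qquad u>a,\ m\ge0 .
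\]

By Lemma~\ref{lem:reverse}, $\overline S$ has an exponential moment, so $\|\overline S\|_{2m}\le Cm$ for $m\ge1$. Combining this with $1/\delta\le C(1+\log\overline S)$ and $\log\overline S\le\log m+\overline S/m$, we get
\[
 \|1/\delta\|_{2m}\le C\log(m+2).
\]
We may thus differentiate under the expectation, and the Cauchy--Schwarz inequality yields \eqref{eq:DC}. Finally, $1\le S(u)\le\overline S$ and $z(u)\to0$, so $A(u)\to1$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absence}]
By Theorem~\ref{thm:crit}, if $e^u\in\mathcal E(f)$, then $A(u)B(u)=0$. Both functions tend to $1$ at infinity, so their zeros in $[\log\beta_c,\infty)$ lie in a compact subset of $(0,\infty)$. By Lemma~\ref{lem:B}, $B$ has finitely many zeros there.

Suppose that $A$ has infinitely many zeros in this set. They accumulate at some $u_*\ge\log\beta_c$, and by Taylor's formula $A$ and all its derivatives vanish at $u_*$. Apply Lemma~\ref{lem:A} with $a=\frac12\log\beta_c$. The Denjoy--Carleman theorem shows that $A$ vanishes on $(a,\infty)$, which contradicts $A(u)\to1$. Hence $\mathcal E(f)$ is finite.
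\end{proof}

\section{Proof of the stable limit law}\label{sec:stable}

For $\beta=2$ the weight of a trap is an integer, and its generating function $\psi$ satisfies $\psi(x)=x\,h(\psi(x^2))$. We read this equation backwards: we prescribe $\psi(x)=\frac2\pi\arcsin x$ and solve for $h$. The solution is \eqref{eq:hstar}. The main point is that it is a probability generating function.

\subsection{The offspring law}

\begin{lem}\label{lem:hstar}
The function $h_*$ is the restriction to $(0,1]$ of a power series with non-negative coefficients which converges for $|z|<2$. Its sum, still denoted by $h_*$, satisfies
\[
 h_*(0)=2/\pi,\qquad h_*(1)=1,\qquad h_*'(1)=1/\sqrt2,\qquad \lim_{z\uparrow2}h_*(z)=\infty .
\]
\end{lem}

\begin{proof}
For $0<v<\pi$ define
\begin{equation}\label{eq:I}
 I(v)=\frac1{\sqrt{\sin v}}\int_0^v\frac{\cos(w/2)+\sin(w/2)}{2\sqrt{\sin w}}\,\ud w .
\end{equation}
The numerator of the integrand equals $\sqrt{1+\sin w}$. So for $w<\pi/2$ the integrand is the derivative of $\arcsin\sqrt{\sin w}$, and
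\[
 h_*(z)=\frac2\pi\,I(\pi z/2),\qquad 0<z\le1 .
\]
The substitution $w=rv$ gives
\begin{equation}\label{eq:I2}
 I(v)=\int_0^1\bigg(\frac{v}{\sin v}\cdot\frac{rv/2}{\tan(rv/2)}\bigg)^{1/2}\big(1+\tan(rv/2)\big)\,\frac{\ud r}{2\sqrt r}.
\end{equation}
Let $\zeta$ be the Riemann zeta function. Euler's product for the sine yields, for $|v|<\pi$ and $|x|<\pi/2$,
\[
 \log\frac v{\sin v}=\sum_{n\ge1}\frac{\zeta(2n)}n\Big(\frac v\pi\Big)^{2n},
\]
\[
 \log\frac{\tan x}x=\log\frac{2x}{\sin2x}-2\log\frac x{\sin x}=\sum_{n\ge1}\frac{\zeta(2n)}n\,(4^n-2)\Big(\frac x\pi\Big)^{2n}.
\]
Hence the square root in \eqref{eq:I2} equals
\[
 \exp\bigg(\frac12\sum_{n\ge1}\frac{\zeta(2n)}n\Big(1-(1-2^{1-2n})\,r^{2n}\Big)\Big(\frac v\pi\Big)^{2n}\bigg).
\]
For $0\le r\le1$, all the coefficients in the exponent are positive. The Taylor coefficients of the tangent are non-negative. So the integrand in \eqref{eq:I2} is a power series in $v$ with non-negative coefficients, convergent for $|v|<\pi$. By Tonelli's theorem the same holds for $I$, and $I(0)=1$.

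Finally, \eqref{eq:I} gives $I(\pi/2)=\pi/2$, $I'(\pi/2)=1/\sqrt2$, and $I(v)\to\infty$ as $v\uparrow\pi$.
\end{proof}

By Lemma~\ref{lem:hstar}, $h_*$ is strictly convex on $[0,2)$, crosses the diagonal at $1$ with slope less than $1$, and blows up at $2$. So it has exactly one fixed point $z_*$ in $(1,2)$, and $h_*'(z_*)>1$. The function $f_*(s)=h_*(z_*s)/z_*$ has non-negative coefficients and radius of convergence $2/z_*>1$. It satisfies
\[
 f_*(0)>0,\qquad f_*(1)=1,\qquad f_*'(1)=h_*'(z_*)>1,\qquad f_*(1/z_*)=1/z_* .
\]
Thus it defines an offspring law which satisfies \eqref{eq:ass} and has an exponential moment. For this law $q=1/z_*$, the traps have generating function $f_*(qz)/q=h_*(z)$, and $\varrho=1/\sqrt2$. This proves the first part of Theorem~\ref{thm:stable}.

From now on $f=f_*$ and $\beta=2$, so that $\gamma=\kappa=1/2$.

\subsection{The weight and the limit}

\begin{lem}\label{lem:arcsin}
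We have $\EE x^\xi=\frac2\pi\arcsin x$ for $x\in[0,1]$. Consequently, $\EE\,G(s\xi)\sim\sqrt{2s/\pi}$ as $s\downarrow0$.
\end{lem}

\begin{proof}
Decomposing the trap at its root, we see that $\xi$ has the law of $1+2(\xi_1+\cdots+\xi_{Z_1})$, where the $\xi_i$ are independent copies of $\xi$, independent of $Z_1$. Hence $\psi(x)=\EE x^\xi$ solves
\begin{equation}\label{eq:mahler}
 \psi(x)=x\,h_*\big(\psi(x^2)\big),\qquad 0\le x\le1 .
\end{equation}
On $[0,1]$ the function $h_*$ is Lipschitz with constant $1/\sqrt2<1$. So \eqref{eq:mahler} has at most one solution with values in $[0,1]$. If $z=\frac2\pi\arcsin(x^2)$ with $0<x\le 1$, then $\sqrt{\sin(\pi z/2)}=x$, and \eqref{eq:hstar} gives $x\,h_*(z)=\frac2\pi\arcsin x$. This proves the first claim.

Since $G(x)=\int_0^\infty e^{-v}(1-e^{-vx})\,\ud v$, we obtain
\[
 \EE\,G(s\xi)=\frac2\pi\int_0^\infty e^{-v}\arccos(e^{-sv})\,\ud v .
\]
We have $\arccos(e^{-x})\le\sqrt{2x}$, with asymptotic equality as $x\downarrow0$. By dominated convergence the right-hand side is equivalent to $\frac2\pi\Gamma(3/2)\sqrt{2s}=\sqrt{2s/\pi}$.
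\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The variable $\Theta$ is bounded and independent of $\xi$, so Lemma~\ref{lem:arcsin} gives
\[
 \Lambda(s)=\EE\,G(4s\xi\Theta)\sim\sqrt{8s/\pi}\;\EE\sqrt\Theta,\qquad s\downarrow0 .
\]
By Theorem~\ref{thm:approx},
\[
 \EE e^{-tT_n/n^2}\to e^{-\sqrt{2t}/\sigma},\qquad\mbox{where}\quad\frac1\sigma=\frac{2c_*}{\sqrt\pi}\,\EE\sqrt\Theta .
\]
The limit is the Laplace transform of $(\sigma\mathcal N)^{-2}$, which proves the statement about $T_n$.

Let $M_n=\max_{k\le n}|X_k|$. For $x>0$,
\[
 \PP\big[M_n\ge x\sqrt n\big]=\PP\big[T_{\lceil x\sqrt n\rceil}\le n\big]\to\PP\big[x^2(\sigma\mathcal N)^{-2}\le1\big]=\PP\big[\sigma|\mathcal N|\ge x\big].
\]
It remains to compare $|X_n|$ with $M_n$. Up to time $n$ the walk enters at most $n$ traps and makes at most $n$ steps on the backbone. With probability tending to one, the first $n$ traps entered have height less than $\log^2n$. The probability that $\widetilde Y$ falls more than $\log^2n$ below its running maximum during its first $n$ steps is at most $(n+1)\lambda^{\log^2n}$. By \eqref{eq:dom}, we conclude that $0\le M_n-|X_n|\le2\log^2n+1$ with probability tending to one. Hence $|X_n|/\sqrt n\Rightarrow\sigma|\mathcal N|$.
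\end{proof}

\begin{rem}
The following informal picture, which is not used in the proofs, explains the example. The function $\psi$ is singular at $x=1$. An equation of the form \eqref{eq:mahler} normally carries this singularity to $-1$, then to $\pm i$, and so on to all dyadic roots of unity. This cascade goes together with oscillations in the tail of $\xi$. In our example $\psi$ has a square-root singularity at $-1$, and $\psi(-1)=-1$ is a critical point of $h_*$. The composition $h_*\circ\psi$ is analytic at $-1$, and the cascade stops after one step. By Theorem~\ref{thm:absence}, the same offspring law shows the lattice effect for all but finitely many biases.
\end{rem}

\end{document}
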